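\documentclass[paper=a4,english]{scrartcl}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\SUSY}{SUSY}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
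\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\newcommand{\Db}{\bar D}
\newcommand{\tb}{\bar\theta}
\newcommand{\red}{\mathrm{red}}

\title{Finite supersymmetry and a Teichmüller theorem for super Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jost, Keßler and Tolksdorf showed that a super Riemann surface with a chosen underlying even manifold is equivalent to a metric and a gravitino.
We integrate supersymmetry in closed form and prove the conjectured description of the moduli space as a quotient of the space of metrics and gravitinos.
In genus at least two the quotient has a global slice, given by hyperbolic metrics and harmonic gravitinos.
We then extend the theorem of Wolf and Hitchin to super Riemann surfaces.
Any two marked super Riemann surfaces are related by a distinguished diffeomorphism which is critical for the superconformal action, and its Hopf differential is a global coordinate on super Teichmüller space.
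\end{abstract}

\addsec{Introduction}
Let \(M\) be a super Riemann surface over a base supermanifold \(B\), and let \(i\colon X\to M\) be an underlying even manifold.
Then \(X\) carries a spinor bundle \(S\), a metric \(g\) and a gravitino \(\chi\).
By the main theorem of Jost, Keßler and Tolksdorf~\cite{JKT}, see also~\cite[Corollary~11.3.6]{K19}, these fields, taken up to Weyl and super Weyl transformations, are equivalent to the pair \((M,i)\).
Two further steps are needed to obtain a Teichmüller theory from this.
\begin{itemize}
\item The embedding \(i\) has to be eliminated.
The expected result, which goes back to~\cite{dHP}, is a correspondence
\begin{equation}\label{conj}\tag{\(*\)}
\{M\}/\text{isomorphism}\;\longleftrightarrow\;\{X,S,g,\chi\}/\text{Weyl, SWeyl, }\Diff,\SUSY.
\end{equation}
It is suggested in~\cite{JKT} that \(\SUSY\) is the change of \(i\), and the infinitesimal case is treated there.
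The definition of finite supersymmetries and the full quotient are left open.
\item The moduli should be recovered from the action functional.
By Wolf~\cite{Wo} and Hitchin~\cite{Hi}, Hopf differentials of harmonic maps identify Teichmüller space with a space of holomorphic quadratic differentials.
An analogous use of the superconformal action is proposed in~\cite{JKT} and~\cite[Section~3]{K15}.
\end{itemize}

In this paper we carry out both steps, for smooth families over an arbitrary base.
Super Teichmüller space has been constructed by uniformization~\cite{CR}, by deformation theory~\cite{LR} and by global analysis~\cite{Sa}.
Recently Ott~\cite{Ott} constructed it as an analytic superstack and presented supermoduli space as a finite dimensional quotient.
For punctured surfaces there are the coordinates of Penner and Zeitlin~\cite{PZ}, and Higgs bundles for \(\mathrm{GL}(1|1)\) are studied in~\cite{Z}.
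The existence and the dimension of super Teichmüller space are thus well known.
To our knowledge, neither~\eqref{conj} nor a parametrization by harmonic maps has been proved before.

The first section contains the analytic tools.
It reduces differential equations over \(B\) to equations over the reduced base and to their linearizations.

In the second section we compute the effect of an arbitrary change of \(i\).
It is a polynomial of degree three in a spinor and its first derivatives.
This proves~\eqref{conj}, including automorphisms (Theorem~\ref{thm:quotient}).
In genus \(p\geq2\) exactly one underlying even manifold has a harmonic gravitino (Theorem~\ref{thm:slice}).
Hence the metric and the gravitino become invariants of \(M\) alone.

In the third section we show that critical maps to ordinary hyperbolic surfaces cannot serve the second purpose: in the homotopy class of a diffeomorphism they exist only if the harmonic gravitino vanishes.
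We therefore take a second super Riemann surface as target and single out a class of critical points by a first order equation.

The fourth section contains the Teichmüller theorem (Theorem~\ref{thm:wolf}).
Every marking is represented by exactly one solution of the first order equation.
This solution is a diffeomorphism, and every holomorphic section of \((\cD^\vee)^{\otimes3}\) occurs exactly once as its Hopf differential.

\section{Super geometry}
We work with smooth supermanifolds and the sign rules of~\cite{DM}.
A supermanifold \(B\) is fixed.
Manifolds are families over \(B\), maps are maps over \(B\), and derivatives are taken along the fibres.
A family is \emph{closed} if it is proper with connected fibres.
Functions are complex valued unless they are called real, and \(\overline{fg}=\bar f\bar g\).

Let \(\cI\) be the ideal generated by the odd functions of \(B\), on \(B\) or on a family \(Y\).
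It defines the reduced base \(B_0\) and the restriction \(Y_0\) of \(Y\) to \(B_0\).
The odd fibre coordinates survive on \(Y_0\).
Setting them to zero as well gives \(Y_\red\).
Locally \(B=B_0\times\bbR^{0|m}\) with real odd coordinates \(\eta^j\).
Elements of \(\cI^k/\cI^{k+1}\) are then uniquely of the form \(\sum_{|I|=k}f_I\eta^I\), with functions \(f_I\) on \(Y_0\).

Let \(E\to Y\) be a submersion and \(F\) a vector bundle on \(E\).
We consider equations \(\cE(\sigma)=0\) for sections \(\sigma\) of \(E\), where \(\cE(\sigma)\) is an even section of \(\sigma^*F\) that depends smoothly on a finite jet of \(\sigma\).
The linearization at a solution over \(B_0\) is a differential operator on \(Y_0\).
We let it act on sections of both parities.

\begin{lemma}\label{lem:lift}
Let \(\sigma_0\) be a solution over \(B_0\) and \(L\) the linearization of \(\cE\) at \(\sigma_0\).
\begin{enumerate}
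\item[(a)] If \(L\) is surjective on germs, then \(\sigma_0\) extends to a solution near every point of \(Y\).
\item[(b)] If \(L\) is bijective on sections over \(Y_0|_U\) for all open \(U\subset B_0\), then \(\sigma_0\) extends to exactly one solution on \(Y\).
\end{enumerate}
\end{lemma}
\begin{proof}
In case (b) solutions over open subsets of \(B\) will glue by uniqueness, so we may assume \(B=B_0\times\bbR^{0|m}\).
Let a solution modulo \(\cI^k\) be given, \(k\geq1\).
Locally it extends to a section modulo \(\cI^{k+1}\).
The extensions form a torsor under the sheaf of even expressions \(\sum_{|I|=k}\xi_I\eta^I\), where the \(\xi_I\) are vertical vector fields along \(\sigma_0\).
This sheaf is fine, so there is a global extension \(\sigma\).
Write \(\cE(\sigma)=\sum r_I\eta^I\).
Since \(2k\geq k+1\), Taylor's formula gives
\[
\cE\Bigl(\sigma+\sum\xi_I\eta^I\Bigr)=\sum(r_I+L\xi_I)\eta^I \pmod{\cI^{k+1}}.
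\]
Thus the extensions that solve the equation correspond to the solutions of \(L\xi_I=-r_I\).
Both claims follow by induction, because \(\cI^{m+1}=0\).
\end{proof}

In our applications of (b) the family is closed and \(L\) reduces to elliptic operators on the fibres of \(Y_\red\).
The inverses of a smooth family of bijective elliptic operators depend smoothly on the parameter.
It will therefore suffice to check bijectivity on each fibre.
The solutions over \(B_0\) come from the following classical results.

\begin{thm}\label{thm:classical}
Let \(\Sigma\) be a closed Riemann surface of genus \(p\geq2\).
\begin{enumerate}
\item[(a)] For every holomorphic quadratic differential \(h\,dz^2\) there is exactly one conformal metric \(\rho^2|dz|^2\), \(\rho>0\), with
\begin{equation}\label{eq:bochner}
\partial\db\log\rho=\rho^2-|h|^2\rho^{-2}.
\end{equation}
It satisfies \(|h|<\rho^2\) \textup{(\cite[Section~11]{Hi}, \cite{Wo})}.
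\item[(b)] Every orientation preserving diffeomorphism from \(\Sigma\) to a surface of constant negative curvature is homotopic to exactly one harmonic map \textup{(\cite{ES,Ha})}.
This map is a diffeomorphism \textup{(\cite{Sam,SY})} and depends smoothly on both surfaces \textup{(\cite{EL})}.
\end{enumerate}
\end{thm}

The linearization of~\eqref{eq:bochner} in \(\log\rho\) is
\begin{equation}\label{eq:linbochner}
\partial\db-2\rho^2-2|h|^2\rho^{-2}.
\end{equation}
It is bijective, so \(\rho\) also depends smoothly on parameters.
For \(h=0\) the metric has curvature \(-4\), and we call it \emph{hyperbolic}.

\begin{lemma}\label{lem:iso}
An oriented family \(X\) of dimension \(2|0\) with a conformal class of metrics has local holomorphic coordinates.
If \(X\) is closed of genus \(p\geq2\), the conformal class contains exactly one hyperbolic metric.
\end{lemma}
\begin{proof}
Over \(B_0\) these are the existence of isothermal coordinates with parameters and Theorem~\ref{thm:classical}(a).
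Apply Lemma~\ref{lem:lift}(a) with \(L=\db\), and Lemma~\ref{lem:lift}(b) with the operator~\eqref{eq:linbochner}.
\end{proof}

\section{Super Riemann surfaces and supersymmetry}

\begin{defn}[see~\cite{LR}]
A super Riemann surface is a family \(M\) of real dimension \(2|2\) with an atlas of complex coordinates \((z,\theta)\) whose transition functions are holomorphic along the fibres and satisfy \(D\tilde z=\tilde\theta D\tilde\theta\).
Here \(D=\partial_\theta+\theta\partial_z\).
\end{defn}

Such coordinates are called superconformal.
We have \(D=(D\tilde\theta)\tilde D\), so \(D\) spans a distribution \(\cD\).
The relation \(D^2=\partial_z\) identifies \(\cD\otimes\cD\) with \(T^{1,0}M/\cD\).
A function \(f\) is holomorphic if and only if \(\Db f=0\).

An \emph{underlying even manifold} is a map \(i\colon X\to M\) from a family of dimension \(2|0\) that induces a diffeomorphism \(X_\red\to M_\red\).
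Every \(M\) has one, see~\cite[Section~1]{JKT} or~\cite[Section~3.3]{K19}.

\begin{defn}
A \emph{triple} \((X,S,\chi)\) consists of a family \(X\) of Riemann surfaces, a complex line bundle \(S\) of rank \(0|1\) with an isomorphism \(S\otimes S\cong(TX\otimes\bbC)/T^{0,1}X\), and an even \((0,1)\)-form \(\chi\) with values in \(S\).
An isomorphism of triples is a biholomorphic map together with a lift to \(S\) that respects these data.
\end{defn}

Weyl transformations change a metric arbitrarily within its conformal class.
Super Weyl transformations change the complex linear part of a gravitino arbitrarily and fix its antilinear part.
By Lemma~\ref{lem:iso}, a triple is therefore the same as \((X,S,g,\chi)\) up to Weyl and super Weyl transformations.

Given a holomorphic coordinate \(w\) on \(X\), we write \(\partial=\partial_w\) and choose a frame \(s\) of \(S\) with \(s\otimes s=\partial\).
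Even sections of \(S\) are called spinors.
We denote spinors and gravitinos by the same letters as their coefficients with respect to \(s\) and \(d\bar w\otimes s\).
These coefficients are odd functions.

Let \(i\colon X\to M\) be an underlying even manifold, \(Z=i^\#z\) and \(\Theta=i^\#\theta\).
For an even complex vector field \(\xi\) on \(X\) and a holomorphic function \(f\) on \(M\), the chain rule reads
\begin{equation}\label{eq:chain}
\xi(i^\#f)=e(\xi)\,i^\#\partial_zf+(\xi\Theta)\,i^\#Df,
\qquad e(\xi)=\xi Z+\Theta\,\xi\Theta.
\end{equation}
Thus the \((1,0)\)-part of \(Ti(\xi)\) lies in \(S=i^*\cD\) if and only if \(e(\xi)=0\).
We declare these \(\xi\) to be of type \((0,1)\), and let \(\chi(\xi)\) be the \((1,0)\)-part of \(Ti(\xi)\).
This defines the triple of \((M,i)\).
Up to the sign of \(\chi\), it is the class of the metric and gravitino of~\cite{JKT}.
Writing \(s=R\,i^*D\), the definition says
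\begin{equation}\label{eq:chart}
\db Z+\Theta\db\Theta=0,\qquad \partial Z+\Theta\partial\Theta=R^2,\qquad \db\Theta=R\chi.
\end{equation}
Apply \(\db\) to the second equation and subtract \(\partial\) of the first.
This gives \(2R\db R=2\db\Theta\,\partial\Theta\), that is,
\begin{equation}\label{eq:dbR}
\db R=\chi\,\partial\Theta.
\end{equation}

The next lemma is a form of the familiar description of the gravitino as a perturbation of \(\db\), compare~\cite{Wi}.

\begin{lemma}\label{lem:hol}
The map \(f\mapsto(f_0,f_1)=(i^\#f,R\,i^\#Df)\) is an isomorphism from the sheaf of holomorphic functions on \(M\) to the sheaf of solutions of
\begin{equation}\label{eq:CR}
\db f_0=\chi f_1,\qquad \db f_1=\chi\,\partial f_0.
\end{equation}
\end{lemma}
\begin{proof}
The first equation follows from~\eqref{eq:chain} and~\eqref{eq:chart}.
Using also~\eqref{eq:dbR},
\[
\db f_1=\chi\,\partial\Theta\,i^\#Df+R^2\chi\,i^\#\partial_zf=\chi\,\partial f_0.
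\]
Modulo \(\cI\) we have \(\Theta=\chi=0\), the function \(Z\) is a holomorphic coordinate, and \(R\) is holomorphic and invertible.
On the coefficients of \(\cI^k/\cI^{k+1}\) our map is therefore \(g_0(z)+\theta g_1(z)\mapsto(g_0(Z),Rg_1(Z))\).
This is a bijection onto pairs of holomorphic functions.
A solution of~\eqref{eq:CR} that lies in \(\cI^k\) is holomorphic modulo \(\cI^{k+1}\).
Injectivity and surjectivity follow by induction on \(k\).
\end{proof}

We need the theorem of~\cite{JKT} for isomorphisms as well as for objects, and include a short proof of this version.

\begin{prop}\label{prop:JKT}
The functor \((M,i)\mapsto(X,S,\chi)\) is an equivalence of groupoids.
\end{prop}
\begin{proof}
Suppose that the triples of \((M,i)\) and \((M',i')\) are identified.
Let \((z',\theta')\) be superconformal coordinates on \(M'\), with associated functions \(Z',\Theta',R'\).
By Lemma~\ref{lem:hol} for \(M'\), the pairs \((Z',R'\Theta')\) and \((\Theta',R')\) solve~\eqref{eq:CR}.
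They therefore come from unique holomorphic functions \(\tilde z,\tilde\theta\) on \(M\).
These are coordinates, as one sees modulo \(\cI\).
An isomorphism \(M\to M'\) inducing the given identification must pull \(z',\theta'\) back to \(\tilde z,\tilde\theta\), so it is unique.

For existence we have to show that \(f=D\tilde z-\tilde\theta D\tilde\theta\) vanishes.
We have \(R\,i^\#f=R'\Theta'-\Theta'R'=0\).
By~\eqref{eq:chain},
\[
R'^2=\partial Z'+\Theta'\partial\Theta'=R^2\,i^\#(\partial_z\tilde z+\tilde\theta\partial_z\tilde\theta)+\partial\Theta\,i^\#f.
\]
Since \(Df=\partial_z\tilde z+\tilde\theta\partial_z\tilde\theta-(D\tilde\theta)^2\) and \(R\,i^\#D\tilde\theta=R'\), we get \(i^\#Df=0\).
Lemma~\ref{lem:hol} gives \(f=0\).
The local isomorphisms glue by uniqueness.

Now let a triple be given.
Use the second equation of~\eqref{eq:chart} to define \(R\) as the square root near \(1\), and regard the other two as equations for \((Z,\Theta)\).
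Over \(B_0\) they have the solution \((w,0)\), with linearization \(\db\oplus\db\).
By Lemma~\ref{lem:lift}(a) the triple is locally induced by embeddings into \(\bbC^{1|1}\times B\).
By the first part of the proof these local models are related by unique isomorphisms, which therefore satisfy the cocycle condition.
They glue to a pair \((M,i)\).
\end{proof}

We now vary the embedding.
The point is that a spinor has a single odd complex coefficient, so that \(q^2=0\).

\begin{lemma}\label{lem:exp}
For every spinor \(q\) the formulas
\[
i_q^\#z=Z+Rq\Theta,\qquad i_q^\#\theta=\Theta+Rq
\]
define an underlying even manifold \(i_q\colon X\to M\).
Every underlying even manifold \(j\colon X'\to M\) equals \(i_q\circ\phi\) for a unique spinor \(q\) and a unique diffeomorphism \(\phi\colon X'\to X\).
\end{lemma}
\begin{proof}
As \(q^2=0\), Taylor's formula gives \(i_q^\#f=f_0+qf_1\) for every holomorphic \(f\).
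The term \(qf_1\) is the derivative of \(f\) along the section \(qs\) of \(i^*\cD\).
Hence \(i_q\) does not depend on the coordinates.
Taking for \(q\) the fibre coordinate of \(S\), the same formulas define a map \(\exp\) from the total space of \(S\) to \(M\).
It is a diffeomorphism on reduced spaces, and its differential in the odd directions is multiplication by \(R\).
So \(\exp\) is a diffeomorphism.
The composition \(\phi\) of \(\exp^{-1}\circ j\) with the projection to \(X\) is a diffeomorphism, because it is one modulo \(\cI\).
The only possible spinor is \(q=\exp^{-1}\circ j\circ\phi^{-1}\), and it has the required property.
\end{proof}

\begin{defn}[Finite supersymmetry]
For a triple \((X,S,\chi)\) and a spinor \(q\), put
\begin{equation}\label{eq:susy}
\mu=q\,(2\chi+\db q),\qquad
\chi^q=\chi+\db q+\tfrac12\,q\,\partial q\,(3\chi+\db q).
\end{equation}
The triple \(\SUSY_q(X,S,\chi)\) has the same manifold \(X\) and the same complex line bundle \(S\).
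Its \((0,1)\)-vectors are spanned by \(\db-\mu\partial\), the square \(s\otimes s\) is the class of \(\partial\), and its gravitino takes the value \(\chi^qs\) on \(\db-\mu\partial\).
\end{defn}

This is independent of \(w\), because \(q^2=0\) makes \(q\,\partial q\) a globally defined function.
The terms linear in \(q\) are the usual infinitesimal supersymmetries \(\delta\mu=2q\chi\) and \(\delta\chi=\db q\).

\begin{prop}\label{prop:susy}
If \((M,i)\) has the triple \((X,S,\chi)\), then \((M,i_q)\) has the triple \(\SUSY_q(X,S,\chi)\).
\end{prop}
\begin{proof}
We mark the quantities belonging to \(i_q\) by a prime and put \(\tau=R^{-1}\partial\Theta\).
Inserting \(Z'=Z+Rq\Theta\) and \(\Theta'=\Theta+Rq\) into the definition of \(e\) gives
\[
e'(\xi)=e(\xi)+2Rq\,\xi\Theta+R^2q\,\xi q.
\]
Let \(R'=R(1+q\tau+\frac12q\,\partial q)\).
Using~\eqref{eq:chart} and \(q^2=0\), we find \(e'(\partial)=R'^2\) and \(e'(\db)=R^2\mu=R'^2\mu\).
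So the kernel of \(e'\) is spanned by \(\db-\mu\partial\), and the square of \(R'\,i_q^*D\) is the class of \(\partial\).
The isomorphism \(s\mapsto R'\,i_q^*D\) is determined by this property and by being the identity modulo \(\cI\).
It is therefore globally defined.
Finally, by~\eqref{eq:dbR} and \(\mu q=0\),
\begin{align*}
(\db-\mu\partial)\Theta'
&=R\bigl(\chi+\db q+q\chi\tau-\mu(\tau+\partial q)\bigr)\\
&=R\bigl((1+q\tau)(\chi+\db q)+q\,\partial q\,(2\chi+\db q)\bigr)=R'\chi^q.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:quotient}
Let \((M,i)\) and \((M',i')\) have the triples \((X,S,\chi)\) and \((X',S',\chi')\).
The isomorphisms of super Riemann surfaces \(M'\to M\) correspond bijectively to the pairs consisting of a spinor \(q\) on \(X\) and an isomorphism
\[
(X',S',\chi')\to\SUSY_q(X,S,\chi).
\]
In particular, \eqref{conj} is a bijection, over every base and in every genus.
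\end{thm}
\begin{proof}
Let \(\Psi\colon M'\to M\) be an isomorphism.
By Lemma~\ref{lem:exp}, applied to \(\Psi\circ i'\), there is exactly one \(q\) for which \(\Psi\) is an isomorphism of pairs \((M',i')\to(M,i_q)\).
By Propositions~\ref{prop:JKT} and~\ref{prop:susy}, these isomorphisms of pairs correspond to the stated isomorphisms of triples.
For~\eqref{conj} it remains to recall that every \(M\) has an underlying even manifold and that every triple occurs.
\end{proof}

Let \(X\) be closed of genus \(p\geq2\), with hyperbolic metric \(\rho^2|dw|^2\).
We call \(\chi\) \emph{harmonic} if
\[
\db^*\chi=-\rho^{-3}\partial(\rho\chi)=0,
\]
that is, if \(\rho\bar\chi\) is a holomorphic section of \((S^\vee)^{\otimes3}\).
For infinitesimal deformations this is the standard gauge, see~\cite{dHP,JKT}.
For finite supersymmetries the condition is non-linear, because they also change the metric.

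\begin{thm}\label{thm:slice}
A closed super Riemann surface of genus \(p\geq2\) has an underlying even manifold with harmonic gravitino, unique up to a unique diffeomorphism.
This gives an equivalence, compatible with base change, between the groupoid of these super Riemann surfaces and the groupoid of closed hyperbolic spin surfaces \((X,S)\) of genus \(p\) with an even holomorphic section of \((S^\vee)^{\otimes3}\).
\end{thm}
\begin{proof}
Fix \(i\colon X\to M\), and let \(\rho^2|dw|^2\) be the hyperbolic metric of \(X\).
By Lemma~\ref{lem:exp} and Proposition~\ref{prop:susy} we have to show that \(\SUSY_q(X,S,\chi)\) has a harmonic gravitino for exactly one \(q\).
Introduce an even real function \(r\) as a second unknown and put \(g=e^{2r}\rho^2|dw+\mu\,d\bar w|^2\).
By Lemma~\ref{lem:iso} it is equivalent to show that the system
\[
K_g+4=0,\qquad \db_g^*\chi^q=0
\]
has exactly one solution \((r,q)\).
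Here \(K_g\) is the curvature, and \(\db^*_g\) is formed with \(g\) and the spinor bundle of the transformed triple.
It is a constant multiple of the Levi-Civita divergence, so both equations are differential equations in \((r,q)\).

Over \(B_0\) the odd functions \(q\) and \(\chi\) vanish, and then \(r=0\) is the only solution.
By~\eqref{eq:susy}, the linearization of \(\mu\) at this solution is zero and that of \(\chi^q\) is \(\db q\).
The system thus has the linearization
\[
(r,q)\mapsto\bigl(-4\rho^{-2}\partial\db r+8r,\ \db^*\db q\bigr).
\]
Both operators are elliptic and self-adjoint on each fibre.
The first is positive.
The kernel of the second is \(H^0(S)\), which vanishes because \(\deg S=1-p<0\).
Lemma~\ref{lem:lift}(b) proves the first claim.

If both triples in Theorem~\ref{thm:quotient} have harmonic gravitinos, uniqueness forces \(q=0\).
This gives the equivalence.
Compatibility with base change also follows from uniqueness.
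\end{proof}

\begin{rem}
The assignment \(M\mapsto(X,S)\) is a canonical smooth substitute for a projection of supermoduli space to the moduli space of spin curves.
No holomorphic projection exists for \(p\geq5\) by Donagi and Witten~\cite{DW}, and for \(p\geq3\) by Corrêa, Donagi and Noja~\cite{CDN}.
It is thus essential that our families depend only smoothly on the base.
\end{rem}

\section{The action functional}
From now on \(\partial=\partial_z\).
Let \(M\) be closed and \((N,n)\) a Riemannian supermanifold.
Up to a constant factor, the action of a map \(\Phi\colon M\to N\) studied in~\cite[Section~3]{JKT} is
\begin{equation}\label{eq:action}
A(M,\Phi)=\int_M n(D\Phi,\Db\Phi)\,[dz\,d\bar z\,d\theta\,d\tb].
\end{equation}
Its Euler--Lagrange equation is \(\nabla_{\Db}D\Phi=0\).
We first show that the classical choice of target is inadequate.

\begin{prop}\label{prop:nogo}
Let \(N\) be a closed family of hyperbolic surfaces of dimension \(2|0\), and \(\Phi\colon M\to N\) a critical point of~\eqref{eq:action}.
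If \(\Phi_\red\) is fibrewise homotopic to an orientation preserving diffeomorphism, then the harmonic gravitino of \(M\) vanishes.
\end{prop}
\begin{proof}
Let \(w\) be a holomorphic coordinate on \(N\) and \(W=\Phi^\#w\).
The Euler--Lagrange equation is \(\Db DW+\Gamma\,\Db W\,DW=0\), where \(\Gamma\) is the pullback of the Christoffel symbol.
Over \(B_0\) we have \(W=\varphi+\theta\tb G\), and the equation says that \(G=0\) and that \(\varphi\) is harmonic.
By Theorem~\ref{thm:classical}(b), \(\partial\varphi\) has no zeros.

The odd function \(f=DW\) equals \(\theta\,\partial\varphi\) modulo \(\cI\), and changes of coordinates multiply it by invertible functions.
Hence \(f=\bar f=0\) defines an underlying even manifold \(i\).
By the Euler--Lagrange equation \(\Db f\) is a multiple of \(f\), and then so is \(\Db^2f\).
Both vanish along \(i\), so~\eqref{eq:chain} holds for \(f\).
For \(\xi\) of type \((0,1)\) it gives \(0=(\xi\Theta)\,i^\#\partial W\).
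Thus \(i\) has gravitino zero, and it is the embedding of Theorem~\ref{thm:slice}.
\end{proof}

We therefore let \(N\) be a super Riemann surface.
The next equation will provide its metric and will also take the place of~\eqref{eq:bochner}.
Let \(\cQ(M)\) be the set of even holomorphic sections of \((\cD^\vee)^{\otimes3}\).
They are given by odd holomorphic functions \(Q\) with \(Q=(D\tilde\theta)^3\tilde Q\).
A Hermitian metric on \(\cD\) is given by even real functions \(u\) with \(e^u=|D\tilde\theta|^2e^{\tilde u}\).
Consider
\begin{equation}\label{eq:toda}
D\Db u=\ic e^u-Q\bar Qe^{-2u}.
\end{equation}
All three terms are imaginary and transform with the factor \(|D\tilde\theta|^2\).
For \(Q=0\) this is the well-known super Liouville equation.
In general it is an equation of super Toda type, compare~\cite{Ol}.

\begin{prop}\label{prop:toda}
Let \(M\) be closed of genus \(p\geq2\).
For every \(Q\in\cQ(M)\), exactly one Hermitian metric on \(\cD\) solves~\eqref{eq:toda}.
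\end{prop}
\begin{proof}
Over \(B_0\) the transition functions are \(\tilde z=f(z)\) and \(\tilde\theta=\theta\sqrt{f'(z)}\).
The coefficients of expansions in \(\theta,\tb\) are therefore ordinary, commuting sections of line bundles on \(M_\red\).
We have \(Q=\theta h\) with a holomorphic quadratic differential \(h\), and \(u=\log\rho+\ic\theta\tb k\) with \(k\) real.
Equation~\eqref{eq:toda} becomes
\[
-\ic k+\theta\tb\,\partial\db\log\rho=\ic\rho-\theta\tb\,(\rho k+|h|^2\rho^{-2}).
\]
Its solutions are
\begin{equation}\label{eq:ured}
u=\log\rho-\ic\theta\tb\rho,\qquad\text{where \(\rho\) solves~\eqref{eq:bochner}.}
\end{equation}
By Theorem~\ref{thm:classical}(a) there is exactly one.

Let \(\nu=\nu_0+\theta\nu_1+\tb\bar\nu_1+\ic\theta\tb\nu_2\), with \(\nu_0,\nu_2\) real.
The linearization \(L\nu=D\Db\nu-\ic e^u\nu-2Q\bar Qe^{-2u}\nu\) is
\begin{align*}
L\nu={}&-\ic(\nu_2+\rho\nu_0)+\theta(\partial\bar\nu_1-\ic\rho\nu_1)-\tb(\db\nu_1+\ic\rho\bar\nu_1)\\
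&+\theta\tb\bigl(\partial\db\nu_0+\rho\nu_2-\rho^2\nu_0-2|h|^2\rho^{-2}\nu_0\bigr).
\end{align*}
Eliminating \(\nu_2\) leaves the bijective operator~\eqref{eq:linbochner} on \(\nu_0\).
The real linear operator \(\nu_1\mapsto\db\nu_1+\ic\rho\bar\nu_1\) acts on a line bundle of degree \(p-1\), so its index is zero.
For \(\nu_1\) in its kernel, Stokes' theorem on a fibre gives
\[
\ic\int\rho|\nu_1|^2=-\int\nu_1\db\nu_1=-\frac12\int\db(\nu_1^2)=0.
\]
Hence \(L\) is bijective and Lemma~\ref{lem:lift}(b) applies.
\end{proof}

We call a solution with \(Q=0\) a \emph{hyperbolic metric}.
Closed super Riemann surfaces of genus \(p\geq2\) will always carry their unique hyperbolic metric.
Its existence is also known from uniformization~\cite{CR}.

\begin{ex}\label{ex:H}
By~\eqref{eq:ured}, the formula \(e^{-u}=2\operatorname{Im}z+\ic\theta\tb\) defines a hyperbolic metric on the super upper half plane \(\bbH\subset\bbC^{1|1}\times B\).
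\end{ex}

Let \(N\) be a super Riemann surface with superconformal coordinates \((w,\vartheta)\) and a hyperbolic metric \(v\), and put \(D_N=\partial_\vartheta+\vartheta\partial_w\).
Let \(P\to N\) be the circle bundle of unit frames \(\ell D_N\), where \(\ell=e^{\ic t-v/2}\).
On \(P\) define
\begin{gather*}
H=\partial_t,\qquad F_+=\ell\bigl(D_N+\tfrac\ic2(D_Nv)\partial_t\bigr),\qquad F_-=\overline{F_+},\\
F_z=F_+^2,\qquad F_{\bar z}=F_-^2.
\end{gather*}
The field \(F_+\) is the unique lift of \(\ell D_N\) that annihilates \(\bar\ell\).
Changes of coordinates multiply \(\bar\ell\) by antiholomorphic functions, so all five fields are globally defined.
From \(F_+\ell=-\ell^2D_Nv\) we get
\begin{equation}\label{eq:Fz}
F_z\equiv\ell^2\bigl(\partial_w-(D_Nv)D_N\bigr)\pmod H.
\end{equation}
Thus the five fields form a frame, and \(F_z,F_+\) project to a frame of \(T^{1,0}N\).
Furthermore \([F_+,F_-]=-\ic e^{-v}(D_N\Db_Nv)H=H\).
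With the Jacobi identity we obtain
\begin{equation}\label{eq:osp}
\begin{gathered}
[H,F_+]=\ic F_+,\quad [H,F_z]=2\ic F_z,\quad [F_+,F_+]=2F_z,\quad [F_+,F_-]=H,\\
[F_z,F_+]=0,\qquad [F_z,F_-]=-\ic F_+,\qquad [F_z,F_{\bar z}]=-\ic H,
\end{gathered}
\end{equation}
and the conjugate relations.
So the frame spans a Lie superalgebra \(\fg=\bbC H\oplus\fm\), where \(\fm\) is spanned by \(F_\pm,F_z,F_{\bar z}\).
It is isomorphic to \(\mathfrak{osp}(1|2)\).
By~\eqref{eq:osp}, the supersymmetric form \(\kappa\) with non-zero pairings
\[
\kappa(H,H)=-1,\qquad \kappa(F_z,F_{\bar z})=\tfrac12,\qquad \kappa(F_+,F_-)=-\kappa(F_-,F_+)=\ic
\]
is invariant.
Its restriction to \(\fm\) descends to a Riemannian metric \(n\) on \(N\), which induces the hyperbolic metric on \(N_\red\).
We use this metric in~\eqref{eq:action}.

\begin{defn}
Let \(J\) be the almost complex structure on \(N\) whose \(\ic\)-eigenbundle is spanned by the projections of \(F_+\) and \(F_{\bar z}\).
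A map \(\Phi\colon M\to N\) is \emph{\(J\)-holomorphic} if \(D\Phi\) lies in this eigenbundle.
\end{defn}

So \(J\) is the complex structure of \(N\) on \(\cD\) and its opposite on \(\cD^\perp\).
Reversing a complex structure on a subbundle in order to obtain harmonic maps is an idea of Eells and Salamon~\cite{ESal}.
The equation for \(\Phi\) is that of the super \(J\)-holomorphic curves of Keßler, Sheshmani and Yau~\cite{KSY}, who prove for almost Kähler targets that its solutions are critical for~\eqref{eq:action}.
The zero curvature method used below was applied to super harmonic maps into ordinary homogeneous spaces by Khemar~\cite{Kh}.

Choose a local lift \(\hat\Phi\) of a map \(\Phi\) to \(P\).
For a vector field \(\xi\) on \(M\), let \(\omega(\xi)\in\cO_M\otimes\fg\) be the expansion of \(T\hat\Phi(\xi)\) in our frame.
Since the structure coefficients are constant,
\begin{equation}\label{eq:MC}
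\omega([\xi,\zeta])=\xi\omega(\zeta)-(-1)^{|\xi||\zeta|}\zeta\omega(\xi)+[\omega(\xi),\omega(\zeta)].
\end{equation}
Here \([fF,f'F']=(-1)^{|F||f'|}ff'[F,F']\) for functions \(f,f'\) and \(F,F'\in\fg\).
Put \(V=\omega(D)\).
Applied to a family of maps, \eqref{eq:MC} shows that an even variation \(\Xi\) of \(\hat\Phi\) changes \(V\) and \(\bar V\) by
\begin{equation}\label{eq:var}
\delta V=D\Xi+[V,\Xi],\qquad \delta\bar V=\Db\Xi+[\bar V,\Xi].
\end{equation}

The map \(\Phi\) is \(J\)-holomorphic if and only if
\[
V=aH+bF_++cF_{\bar z}
\]
with \(b\) even and \(a,c\) odd.
By~\eqref{eq:MC} we have \(D\bar V+\Db V+[V,\bar V]=0\).
For \(V\) of the above form this is equivalent to
\begin{equation}\label{eq:flat}
\Db b+\ic\bar ab=0,\qquad \Db c-2\ic\bar ac=0,\qquad D\bar a+\Db a+b\bar b+\ic c\bar c=0.
\end{equation}
Likewise \(\omega(\partial)=DV+\frac12[V,V]\), that is,
\begin{equation}\label{eq:omegaz}
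\omega(\partial)=(Da)H+(Db+\ic ab)F_++\ic bcF_-+b^2F_z+(Dc-2\ic ac)F_{\bar z}.
\end{equation}

\begin{prop}\label{prop:hopf}
Let \(\Phi\colon M\to N\) be \(J\)-holomorphic.
\begin{enumerate}
\item[(a)] The map \(\Phi\) is a critical point of~\eqref{eq:action}.
\item[(b)] Its \emph{Hopf differential} \(Q=\frac23\,n(\partial\Phi,D\Phi)\) equals \(b^2c\) and lies in \(\cQ(M)\).
\item[(c)] If \(b\) is invertible, then \(e^u=b\bar b\) is a Hermitian metric solving~\eqref{eq:toda}, and for a unique local lift
\begin{equation}\label{eq:V}
V=-\tfrac\ic2(Du)H+e^{u/2}F_++e^{-u}QF_{\bar z}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(a) The integrand is \(\kappa(V_\fm,\bar V_\fm)\), where \(V_\fm=bF_++cF_{\bar z}\).
It suffices to consider variations \(\Xi\) with values in \(\fm\) and support in a chart.
By~\eqref{eq:var}, the invariance of \(\kappa\) and integration by parts, the first variation is, up to signs, the sum of the integrals of \(\kappa(\Xi,\Db V_\fm+[\bar V,V_\fm])\) and its conjugate.
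By~\eqref{eq:flat}, \(\Db V_\fm+[\bar V,V_\fm]=(b\bar b+\ic c\bar c)H\).
This is orthogonal to \(\Xi\).

(b) Equation~\eqref{eq:omegaz} gives \(n(\partial\Phi,D\Phi)=\ic b^2c\,\kappa(F_-,F_+)+\frac12b^2c=\frac32b^2c\).
A change of coordinates on \(M\) multiplies \(b\) and \(c\) by \(D\tilde\theta\).
The first two equations of~\eqref{eq:flat} give \(\Db(b^2c)=0\).

(c) Rotating the lift by an angle \(\gamma\) multiplies \(b\) by \(e^{-\ic\gamma}\).
So \(b\bar b\) does not depend on the lift, and \(b=e^{u/2}\) for exactly one lift.
The first equation of~\eqref{eq:flat} then gives \(a=-\frac\ic2Du\), and the third becomes~\eqref{eq:toda}.
\end{proof}

\section{Super Teichmüller space}
We first determine the \(J\)-holomorphic maps over the reduced base.
Let \(S_M\) and \(S_N\) be the spinor bundles of \(M_\red\) and \(N_\red\), and let \(\rho_N^2|dw|^2\) be the hyperbolic metric of \(N_\red\).

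\begin{lemma}\label{lem:reduced}
The \(J\)-holomorphic maps \(M_0\to N_0\) are the maps \(\Phi^\#w=\varphi\), \(\Phi^\#\vartheta=\theta\beta\), where \(\varphi\colon M_\red\to N_\red\) and \(\beta\colon S_M\to\varphi^*S_N\) satisfy
\begin{equation}\label{eq:beta}
\beta^2=\partial\varphi,\qquad \db\beta+(\partial_w\log\rho_N)\,\beta\,\db\varphi=0.
\end{equation}
Every such \(\varphi\) is harmonic.
Conversely, if \(\varphi\) is harmonic and \(\partial\varphi\) has no zeros, the first equation implies the second.
\end{lemma}
\begin{proof}
Put \(W=\Phi^\#w\) and \(T=\Phi^\#\vartheta\).
A map is \(J\)-holomorphic if and only if the \(F_z\)-coefficient of \(V\) and the \(F_+\)-coefficient of \(\bar V\) vanish.
By~\eqref{eq:Fz} this means
\[
DW=T\,DT,\qquad \Db T+(\Db W-T\,\Db T)\,\Phi^\#(D_Nv)=0.
\]
Over \(B_0\) we have \(W=\varphi+\theta\tb G\) and \(T=\theta\beta+\tb\beta'\).
By~\eqref{eq:ured}, \(D_Nv=\vartheta\,\partial_w\log\rho_N-\ic\bar\vartheta\rho_N\).
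The constant term of the second equation is \(\beta'=0\).
The first equation then reads \(\theta\,\partial\varphi+\tb G=\theta\beta^2\), and what remains of the second is \(\tb\theta\) times the second equation of~\eqref{eq:beta}.
Multiplying the latter by \(2\beta\) gives the harmonic map equation \(\partial\db\varphi+2(\partial_w\log\rho_N)\partial\varphi\,\db\varphi=0\).
\end{proof}

The next lemma is the main analytic step.
Its even part is the classical positivity of the Jacobi operator.
Its odd part rests on the holomorphy of the Hopf differential.

\begin{lemma}\label{lem:lin}
Let \(M\) be closed of genus \(p\geq2\), and let \(\Phi_0\colon M_0\to N_0\) be \(J\)-holomorphic with \(\beta\) nowhere zero.
Then the linearization at \(\Phi_0\) of the equation for \(J\)-holomorphic maps is bijective.
\end{lemma}
\begin{proof}
The coefficient \(b=\ell^{-1}\beta\) is invertible, so we can use the lift~\eqref{eq:V}.
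We have \(Q=\theta h\), and \(u\) is given by~\eqref{eq:ured}.
By Theorem~\ref{thm:classical}(a), \(|h|<\rho^2\).
Write a variation as
\[
\Xi=b^2xF_z+b\psi F_++b^2\bar xF_{\bar z}+b\bar\psi F_-.
\]
Then \(x\) and \(\psi\) are the coefficients of sections of \(\cD\otimes\cD\) and \(\cD\).
By~\eqref{eq:var} and~\eqref{eq:osp}, the \(F_z\)-coefficient of \(\delta V\) is \(b^2L_1\) and the \(F_+\)-coefficient of \(\delta\bar V\) is \(bL_2\), where
\[
L_1=Dx+2(Du)x-2\psi,\qquad L_2=\Db\psi+\ic e^ux-\ic e^{-u}\bar Q\bar\psi.
\]
These operators commute with right multiplication by the real monomials \(\eta^I\).
So we have to show that \((L_1,L_2)\) is bijective on pairs of arbitrary parity
\[
x=x_0+\theta x_1+\tb x_2+\theta\tb x_3,\qquad \psi=\psi_0+\theta\psi_1+\tb\psi_2+\theta\tb\psi_3,
\]
whose coefficients are ordinary sections on \(M_\red\).
Insert \(Du=\theta\,\partial\log\rho-\ic\tb\rho\), \(e^u=\rho-\ic\theta\tb\rho^2\) and \(e^{-u}\bar Q=\tb\rho^{-1}\bar h\).
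With \(\nabla f=\rho^{-2}\partial(\rho^2f)\) we obtain
\begin{align*}
L_1={}&(x_1-2\psi_0)+\theta(\nabla x_0-2\psi_1)+\tb(x_3-2\ic\rho x_0-2\psi_2)\\
&+\theta\tb(\nabla x_2+2\ic\rho x_1-2\psi_3),\\
L_2={}&(\psi_2+\ic\rho x_0)+\theta(\ic\rho x_1-\psi_3)+\tb(\db\psi_0+\ic\rho x_2-\ic\rho^{-1}\bar h\bar\psi_0)\\
&+\theta\tb(-\db\psi_1+\ic\rho x_3+\rho^2x_0+\ic\rho^{-1}\bar h\bar\psi_2).
\end{align*}
For any right hand side, the coefficients of \(1,\theta,\tb\) determine all unknowns in terms of \(x_0\) and \(\psi_0\).
Up to terms that depend only on the right hand side,
\begin{gather*}
x_1=2\psi_0,\qquad x_2=\ic\rho^{-1}\db\psi_0+\rho^{-2}\bar h\bar\psi_0,\qquad x_3=0,\\
\psi_1=\tfrac12\nabla x_0,\qquad \psi_2=-\ic\rho x_0,\qquad \psi_3=2\ic\rho\psi_0.
\end{gather*}
The coefficients of \(\theta\tb\) in \(L_2\) and \(L_1\) then become
\[
\cL_+x_0=-\tfrac12\db\nabla x_0+\rho^2x_0-\bar h\bar x_0,\qquad
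\cL_-\psi_0=\rho^{-2}\partial\bigl(\ic\rho\,\db\psi_0+\bar h\bar\psi_0\bigr).
\]
Up to bundle isomorphisms and terms of lower order, both are self-adjoint Laplacians.
They are therefore elliptic of index zero, and it remains to prove injectivity on each fibre.

For the first operator, integration by parts gives
\[
\operatorname{Re}\int\rho^2\bar x_0\,\cL_+x_0\ \geq\ \int\tfrac12\rho^2|\nabla x_0|^2+\rho^2(\rho^2-|h|)|x_0|^2.
\]
Since \(|h|<\rho^2\), the operator \(\cL_+\) is injective.
For the second operator,
\[
\int\rho^2\bar\psi_0\,\cL_-\psi_0=-\ic\int\rho|\db\psi_0|^2-\int\bar h\,\bar\psi_0\,\partial\bar\psi_0.
\]
Because \(h\) is holomorphic, the last integrand equals \(\frac12\partial(\bar h\bar\psi_0^2)\).
As \(\bar h\bar\psi_0^2\,d\bar z\) is a global one-form, its integral vanishes.
Hence \(\cL_-\psi_0=0\) implies \(\psi_0\in H^0(S_M)=0\).
\end{proof}

Next we show that the target can be read off from \(u\) and \(Q\).
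The statement is local.

\begin{lemma}\label{lem:rigid}
Let \(\Phi\colon M\to N\) be \(J\)-holomorphic with \(b\) invertible, and suppose that the associated \(u\) and \(Q\) satisfy \(|h|<\rho^2\).
Then \(\Phi\) is an orientation preserving local diffeomorphism.
The pullbacks of the super Riemann surface structure and of the hyperbolic metric of \(N\) depend only on \(u\) and \(Q\).
\end{lemma}
\begin{proof}
By~\eqref{eq:V} and~\eqref{eq:omegaz}, \(u\) and \(Q\) determine \(\omega\), and hence its part \(\omega_\fm\), which represents \(T\Phi\).
On \(M_\red\) we have \(\omega_\fm(D)=\rho^{1/2}F_+\) and \(\omega_\fm(\partial)=\rho F_z+\rho^{-1}hF_{\bar z}\).
The even block has determinant \(\rho^2-|h|^2\rho^{-2}>0\), so \(\omega_\fm\) is invertible.
The fields \(\omega_\fm^{-1}F_z\) and \(\omega_\fm^{-1}F_+\) span the pullback of \(T^{1,0}N\), and the second is a unit frame of the pullback of \(\cD\).
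\end{proof}

\begin{defn}
Let \(M\) and \(N\) be closed of genus \(p\geq2\).
A \emph{spin diffeomorphism} between fibres of \(M_\red\) and \(N_\red\) is an orientation preserving diffeomorphism \(\varphi\) together with a complex linear isomorphism \(\beta\colon S_M\to\varphi^*S_N\) such that \(\beta^2=\partial\varphi\).
An \emph{\(M\)-marking} of \(N\) assigns to every point of \(B_0\) an isotopy class of spin diffeomorphisms, in such a way that locally on \(B_0\) there is a smooth family of representatives.
A \(J\)-holomorphic map \emph{represents} the marking if the pair \((\varphi,\beta)\) of Lemma~\ref{lem:reduced} lies in the given classes.
\end{defn}

\begin{thm}\label{thm:wolf}
Let \(M\) be a closed super Riemann surface of genus \(p\geq2\) over an arbitrary base~\(B\).
\begin{enumerate}
\item[(a)] Every \(M\)-marking of a super Riemann surface \(N\) is represented by exactly one \(J\)-holomorphic map \(\Phi\colon M\to N\).
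This map is a diffeomorphism and a critical point of the action~\eqref{eq:action}.
\item[(b)] The Hopf differential of \(\Phi\) defines a bijection
\[
\{\text{\(M\)-marked super Riemann surfaces}\}/\text{isomorphism}\longrightarrow\cQ(M),
\]
compatible with base change.
It vanishes if and only if \(\Phi\) is an isomorphism of super Riemann surfaces.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Consider first one fibre.
By Theorem~\ref{thm:classical}(b), the homotopy class of the marking contains exactly one harmonic map \(\varphi\), and \(\varphi\) is a diffeomorphism.
The diffeomorphisms in a given homotopy class form a contractible space~\cite{EE}.
The spin diffeomorphisms above them form a double cover, which is therefore trivial, and the marking is one of its two sheets.
So exactly one root \(\beta\) of \(\partial\varphi\) is compatible with the marking.
On nearby fibres \(\varphi\) varies smoothly and \(\beta\) extends smoothly.
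The extension is still compatible with the marking, because an isotopy extends to nearby fibres.

By Lemma~\ref{lem:reduced}, exactly one \(J\)-holomorphic map over \(B_0\) represents the marking.
By Lemma~\ref{lem:lin} and Lemma~\ref{lem:lift}(b), applied to sections of \(M\times_BN\to M\), it has exactly one \(J\)-holomorphic extension \(\Phi\) over \(B\).
The map \(\Phi\) is critical by Proposition~\ref{prop:hopf}.
It is a local diffeomorphism by Theorem~\ref{thm:classical}(a) and Lemma~\ref{lem:rigid}, and it is bijective on points.
Hence it is a diffeomorphism.

(b) Isomorphisms preserve the hyperbolic metric, by its uniqueness, and hence \(J\) and \(n\).
The uniqueness in (a) then shows that the map is well defined and compatible with base change.

Let \(\Phi\colon M\to N\) and \(\Phi'\colon M\to N'\) have the same Hopf differential.
By Propositions~\ref{prop:hopf}(c) and~\ref{prop:toda} they have the same \(u\).
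By Lemma~\ref{lem:rigid}, \(\Phi'\circ\Phi^{-1}\) is an isomorphism of super Riemann surfaces.
It carries \(\Phi\) to \(\Phi'\), so it respects the markings.
This proves injectivity.
Isomorphisms are \(J\)-holomorphic with \(c=0\), so taking \(\Phi'\) to be the identity of \(M\) also proves the last claim.

For surjectivity let \(Q\in\cQ(M)\), and let \(u\) be the solution from Proposition~\ref{prop:toda}.
On a superconformal chart \(U\subset M\) define \(V\) by~\eqref{eq:V}.
The first equation of~\eqref{eq:flat} holds identically, the second because \(\Db Q=0\), and the third by~\eqref{eq:toda}.
Let \(P\) be the circle bundle over the half plane \(\bbH\) of Example~\ref{ex:H}, and regard \(\hat D=D+V\) as a vector field on \(U\times_BP\).
By~\eqref{eq:flat} it anticommutes with its conjugate.
Hence \(\hat D\), \(\hat D^2\) and their conjugates span the complexification of an involutive distribution of rank \(2|2\), which projects isomorphically to \(TU\).
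By the Frobenius theorem~\cite[\S3.5]{DM}, after shrinking \(U\) there is a map \(U\to P\) over \(B\) whose graph is tangent to this distribution.
This means \(\omega(D)=V\).
Its projection \(\Phi_U\colon U\to\bbH\) is therefore \(J\)-holomorphic, with the prescribed \(u\) and \(Q\).

We have \(|h|<\rho^2\) by Theorem~\ref{thm:classical}(a).
By Lemma~\ref{lem:rigid} the maps \(\Phi_U\) are local diffeomorphisms, and the structures they pull back from \(\bbH\) agree on overlaps.
They define a super Riemann surface \(N\), with a hyperbolic metric, on the smooth family underlying \(M\).
The identity \(M\to N\) is \(J\)-holomorphic with Hopf differential \(Q\).
Its pair \((\varphi,\beta)\) is a spin diffeomorphism and provides the marking.
\end{proof}

\begin{cor}\label{cor:teich}
Let \(M\) be the super Riemann surface over a point given by a closed spin curve \((\Sigma,S)\) of genus \(p\geq2\).
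Super Teichmüller space, that is, the functor which sends \(B\) to the isomorphism classes of \((M\times B)\)-marked super Riemann surfaces, is identified by the Hopf differential with the linear supermanifold
\[
H^0(T^\vee\Sigma\otimes_\bbC T^\vee\Sigma)\oplus H^0(S^\vee\otimes_\bbC S^\vee\otimes_\bbC S^\vee)\cong\bbR^{6p-6|4p-4}.
\]
\end{cor}
\begin{proof}
An element of \(\cQ(M\times B)\) is of the form \(Q=\sigma+\theta h\).
Here \(h\) is a holomorphic quadratic differential with even coefficients on \(B\), and \(\sigma\) is a holomorphic section of \((S^\vee)^{\otimes3}\) with odd coefficients on \(B\).
These are the \(B\)-points of the stated supermanifold.
Its dimension is given by the Riemann--Roch theorem.
\end{proof}

\addsec{Summary}
A change of the underlying even manifold acts on metric and gravitino by a diffeomorphism and the explicit transformation~\eqref{eq:susy}.
This turns the description of pairs \((M,i)\) in~\cite{JKT} into the description~\eqref{conj} of super Riemann surfaces themselves.
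In genus at least two, each class has a canonical representative, consisting of a hyperbolic metric and a harmonic gravitino.

The action functional gives a second description.
With a hyperbolic super Riemann surface as target, each marking determines a distinguished critical point.
Its Hopf differential identifies the space that appears in~\cite{JKT} as the space of infinitesimal deformations with the whole of super Teichmüller space.
Over a reduced base this is the parametrization of Wolf and Hitchin.

As in the classical theory, both descriptions are statements about smooth families.
Uniqueness in Theorem~\ref{thm:wolf} is asserted among \(J\)-holomorphic maps, not among all critical points of the action.
Surfaces with punctures have not been considered.

\end{document}
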